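\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tt}{\mathbf{T}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}

\title{Approximation with chosen numerators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Hauke and Kowalski on
  approximation by fractions with prime denominators and explicitly
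  prescribed numerators. The proof uses one scale for each convergent
  of the underlying irrational number. It needs a weaker diophantine
  hypothesis than theirs, one which almost all numbers satisfy.
\end{abstract}

\maketitle

\section{Introduction}

In most questions of diophantine approximation, the numerator of a
fraction can be adapted to the number~$x$ that is being approximated.
Hauke and Kowalski~\cite{HK} asked what survives without this freedom,
when the denominator is a prime~$p$ and the numerator
$a_p\in\{0,\ldots,p-1\}$ is fixed before~$x$ is known. To a sequence
$\ba=(a_p)$ of numerators they attach the set
\[
  \cA(\ba)=\Bigl\{x\in[0,1]\,\mid\,
  \liminf_{p\to\infty}p\Bigl|x-\frac{a_p}{p}\Bigr|=0\Bigr\}.
\]
For random numerators, its Lebesgue measure $\lambda(\cA(\ba))$ is
almost surely~$1$. The main theorem of~\cite{HK} obtains the same
conclusion for two explicit sequences, built from an irrational
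number~$\beta$ of the following kind. We write $t_1,t_2,\ldots$ for
the partial quotients of~$\beta$, and $q_0=1,q_1,q_2,\ldots$ for the
denominators of its convergents.

\begin{definition}\label{def-iba}
  An irrational number $\beta\in\,]0,1[$ is \emph{intermittently badly
    approximable} (i.b.a.) if, for some $0<\delta<1$ and $B\geq 1$,
  the inequalities
  \[
    \max(t_j,\ldots,t_{j+T})\leq B,\qquad T\geq\delta\log q_j
  \]
  hold along an infinite sequence of pairs $(j,T)$ which increases in
  both coordinates.
\end{definition}

Let $n_p=\pi(p)$ be the rank of~$p$ among the primes, and let
$n\bmod p$ denote the least non-negative residue of~$n$.

\begin{theorem}[{Hauke--Kowalski \cite[Th.\,1.7]{HK}}]\label{th-hk}
  If $\beta$ is i.b.a., then the numerators
  \[
    a_p=\lfloor pn_p\beta\rfloor\bmod p,\qquad
    b_p=\lfloor p^2\beta\rfloor\bmod p
  \]
  give $\lambda(\cA(\ba))=\lambda(\cA(\bb))=1$.
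\end{theorem}

On the circle $\Tt=\mathbf{R}/\mathbf{Z}$, the fractions $a_p/p$ and
$b_p/p$ lie within $1/p$ of $n_p\beta$ and $p\beta$ respectively. As
explained in~\cite{HK}, the problem therefore belongs to twisted
diophantine approximation, which goes back to Kurzweil~\cite{K}. We
prove the following more general statement.

\begin{theorem}\label{th-main}
  Let $\beta$ be an irrational number such that
  \begin{equation}\label{eq-hyp}
    \liminf_{k\to\infty}\frac{\log q_k}{k}<+\infty.
  \end{equation}
  Take either $m_p=n_p$ for all~$p$, or $m_p=p$ for all~$p$, and let
  $x_p\in\Tt$ be any points with $\|x_p-m_p\beta\|\leq 1/p$. Then
  \[
    \liminf_{p\to\infty}p\|x-x_p\|=0
    \quad\text{for almost all }x\in\Tt.
  \]
\end{theorem}

Every i.b.a.\ number satisfies~\eqref{eq-hyp} (see
Section~\ref{ssec-hk}), so the choice $x_p=p\beta$ also recovers
\cite[Th.\,1.11]{HK}.

\begin{remark}
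  (1) The i.b.a.\ numbers form a null set~\cite[Rem.\,1.6]{HK},
  whereas \eqref{eq-hyp} holds for almost all~$\beta$ by a theorem of
  Khinchin~\cite[Ch.\,III]{Kh}. The conclusion was known for almost
  all~$\beta$ by a Fubini argument~\cite[Rem.\,1.12]{HK}, which does
  not identify any of them. It does not hold for every
  irrational~$\beta$, by~\cite[Th.\,1.8]{HK}.

  (2) The case $m_p=n_p$ can also be derived from the criterion of
  Fuchs and Kim~\cite{FK}, which is the route taken in~\cite{HK}. For
  the points $p\beta$, Hauke~\cite{H} has since treated every
  decreasing approximation function~$\psi$ with
  $\sum_p\psi(p)=+\infty$, provided $\beta$ is badly approximable.
  Neither his result nor Theorem~\ref{th-main} contains the other.
\end{remark}

We keep from~\cite[\S\,7]{HK} the plan of bounding a second moment.
We also use the same two classical facts about primes, and the same
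reduction to an average of divisor sums over a Bohr set (for such
averages, see also Chow~\cite{Ch}). The proof becomes shorter for
three reasons.

First, we group the primes at the scales~$q_k$ instead of the
scales~$2^k$. At these scales the multiples of \emph{every} irrational
number are well spaced. No ranges of bounded partial quotients need to
be tracked, and \eqref{eq-hyp} serves only to provide enough scales.

Second, we count the multiples of~$d$ in a Bohr set by comparing
areas. This replaces the embedding of Bohr sets in generalized
arithmetic progressions and the average of $n/\varphi(n)$ over these
progressions. The resulting bound handles close and distant scales at
once.

Third, full measure comes from weak convergence in~$L^2$. We need
neither the Borel--Cantelli theorem of Beresnevich, Hauke and
Velani~\cite{BHV}, nor Cassels's Lemma, nor Lebesgue's density
theorem. Since one argument covers both sequences, the theorems of
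Kurzweil and of Fuchs and Kim are not needed either.

\subsection*{Notation}

The letters $p$ and $p'$ denote primes, and $\|x\|$ is the distance
from~$x$ to the nearest integer. Integrals are taken over~$\Tt$ with
respect to~$\lambda$. By $f\ll g$ we mean that $|f|$ is at most a
constant times~$g$, and $f\asymp g$ stands for $f\ll g\ll f$.

\section{Preliminaries}

Two standard properties of continued fractions will be used
(see~\cite[Ch.\,I--II]{Kh}); they hold for every irrational~$\beta$.
The recurrence $q_{k+1}=t_{k+1}q_k+q_{k-1}$ gives $q_{k+2}\geq 2q_k$,
hence
\begin{equation}\label{eq-growth}
  q_i/q_j\ll 2^{-(j-i)/2}\qquad (0\leq i\leq j),
\end{equation}
and the best approximation property gives
\begin{equation}\label{eq-spacing}
  \|h\beta\|>\frac{1}{q_{k-1}+q_k}\geq\frac{1}{2q_k}
  \qquad (1\leq h<q_k).
\end{equation}

Besides the Prime Number Theorem, we quote the following results.

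\begin{proposition}\label{pr-primes}
  \emph{(1)} If $\beta$ is irrational, then the sequences
  $(n\beta)_{n\geq 1}$ and $(p\beta)_p$ are equidistributed in~$\Tt$.

  \emph{(2)} Uniformly for $X\geq 2$ and for integers $h\geq 1$,
  \[
    |\{p\leq X\,\mid\, p+h\text{ is prime}\}|
    \ll\frac{X}{(\log X)^2}\sum_{d\mid h}\frac1d.
  \]
\end{proposition}

Part~(1) consists of the theorems of Weyl and of
Vinogradov~\cite[Ch.\,21]{IK}. Part~(2) is the usual sieve bound for
prime pairs. It is proved in~\cite[Th.\,7.3]{N} for even~$h$, with the
smaller factor $\prod_{p\mid h}(1+1/p)$, and it is trivial for
odd~$h$.

The next lemma is a Hilbert space form of a principle
from~\cite{BHV}: a bounded second moment, together with
equidistribution, gives full measure.

\begin{lemma}\label{lm-weak}
  Let $(f_n)$ be a bounded sequence in $L^2(\Tt)$ such that
  $\int\phi f_n\to\int\phi$ for every continuous function~$\phi$.
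  Then, for almost all~$x$, we have $f_n(x)\neq 0$ for infinitely
  many~$n$.
\end{lemma}

\begin{proof}
  Continuous functions are dense in $L^2(\Tt)$ and $(f_n)$ is bounded,
  so the convergence extends to all $\phi\in L^2(\Tt)$. Taking
  for~$\phi$ the indicator function of
  $Z_N=\{x\,\mid\, f_n(x)=0\text{ for all }n\geq N\}$, we find that
  $\lambda(Z_N)=0$ for every~$N$.
\end{proof}

Our last tool is a count in Bohr sets. The first half of its proof is
the planar case of a classical inequality of Blichfeldt
(see~\cite{HHW}).

\begin{lemma}\label{lm-bohr}
  Let $\beta$ be irrational, let $H,\eps>0$, and let $d\geq 1$ and
  $r\geq 0$ be integers. The number~$N$ of positive integers
  $h\leq H$ with $d\mid h$ and $\|h\beta\|\leq\eps$ satisfies
  \[
    N\leq\frac{8H\eps}{d}+\frac{H}{q_r}+2q_r\eps.
  \]
\end{lemma}

\begin{proof}
  We may assume that $N\geq 1$. To each such~$h$, attach the point
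  $(h,v)$, where $v$ is the integer nearest to~$h\beta$. These points
  and the origin lie in the parallelogram
  $\{(s,t)\,\mid\, 0\leq s\leq H,\ |s\beta-t|\leq\eps\}$, which has
  area~$2H\eps$.

  Suppose that these $N+1$ points are not collinear, so that
  $N\geq 2$. Their convex hull splits into at least $N-1$
  non-degenerate triangles with vertices among them: draw the
  diagonals from one corner, then insert the remaining points one at a
  time, gaining at least one triangle with each. The vertices belong
  to $d\mathbf{Z}\times\mathbf{Z}$, so every triangle has area at
  least~$d/2$. Hence $N\leq 2(N-1)\leq 8H\eps/d$.

  Otherwise, the points $(h,v)$ are distinct positive integer
  multiples of a single integer vector $(h_0,v_0)$ with $h_0\geq 1$.
  One of the multipliers is at least~$N$, so $Nh_0\leq H$ and
  $N\|h_0\beta\|\leq\eps$. If $h_0\geq q_r$, the first inequality
  gives $N\leq H/q_r$. If $h_0<q_r$, the second one
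  and~\eqref{eq-spacing} give $N\leq 2q_r\eps$.
\end{proof}

\section{The two deterministic sequences}

Let $\beta$, $(m_p)$ and $(x_p)$ be as in Theorem~\ref{th-main}, and
fix $0<c<1$. From now on, implied constants may depend on~$\beta$
and~$c$. Following~\cite{HK}, we call $m_p=n_p$ the \emph{rotation
  case} and $m_p=p$ the \emph{prime rotation case}.

Let $R_k$ be the $q_k$-th prime in the first case, and $R_k=q_k$ in
the second. In both cases, $p\leq R_k$ implies $m_p\leq q_k$. For
large~$k$, let $\cP_k$ be the set of primes with $R_k/2<p\leq R_k$,
and put
\[
  I_{k,p}=\Bigl\{x\in\Tt\,\mid\,\|x-x_p\|\leq\frac{c}{R_k}\Bigr\},
  \qquad
  g_k=\frac{R_k}{2c\,|\cP_k|}\sum_{p\in\cP_k}\mathbf{1}_{I_{k,p}}.
\]
The assumption on~$x_p$ shows that
\begin{equation}\label{eq-near}
  \|x-m_p\beta\|\leq 3/R_k\qquad (p\in\cP_k,\ x\in I_{k,p}).
\end{equation}

Let $\phi$ be continuous on~$\Tt$. By~\eqref{eq-near} and uniform
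continuity, its mean value on $I_{k,p}$ is $\phi(m_p\beta)+o(1)$ as
$k\to\infty$, uniformly for $p\in\cP_k$. Therefore
\begin{equation}\label{eq-first}
  \int\phi g_k=\frac{1}{|\cP_k|}\sum_{p\in\cP_k}\phi(m_p\beta)+o(1)
  \longrightarrow\int\phi.
\end{equation}
For the limit, apply Proposition~\ref{pr-primes}\,(1) to the ranges
$p\leq R_k$ and $p\leq R_k/2$ and subtract, using
$|\cP_k|\gg\pi(R_k)$.

By~\eqref{eq-hyp}, there is a constant~$L$, depending only on~$\beta$,
such that $\log q_K\leq LK$ for infinitely many integers~$K$. Let $K$
be a large integer with this property. Since $\log q_k\gg k$ for
large~$k$ by~\eqref{eq-growth}, the Prime Number Theorem gives
\begin{equation}\label{eq-sizes}
  \log R_k\asymp\log q_k\asymp K,\qquad |\cP_k|\asymp R_k/K
  \qquad (K/2<k\leq K).
\end{equation}
In the rotation case, it also gives $R_k\asymp Kq_k$ in this range.
We claim that
\begin{equation}\label{eq-second}
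  \int g_ig_j\ll 1+K\,2^{-(j-i)/4}\qquad (K/2<i\leq j\leq K).
\end{equation}

Let $C(i,j)$ be the number of pairs $(p,p')\in\cP_i\times\cP_j$ such
that
\[
  p\neq p',\qquad \|(m_p-m_{p'})\beta\|\leq 6/R_i.
\]
By~\eqref{eq-near}, the arcs $I_{i,p}$ and $I_{j,p'}$ can meet only
for these pairs or when $p=p'$, and their intersection has measure at
most $2c/R_j$. With~\eqref{eq-sizes}, we obtain
\[
  \int g_ig_j\ll\frac{K^2}{R_j}\bigl(|\cP_i|+C(i,j)\bigr).
\]
The term $|\cP_i|$ contributes
$\ll KR_i/R_j\ll Kq_i/q_j\ll K\,2^{-(j-i)/2}$. The claim is thus
reduced to the bound
\begin{equation}\label{eq-pairs}
  C(i,j)\ll\frac{R_j}{K^2}\bigl(1+K\,2^{-(j-i)/4}\bigr),
\end{equation}
which we now check in each case.

\subsection{The rotation case}

The points $n\beta$ with $1\leq n\leq q_j$ are more than $1/(2q_j)$
apart, by~\eqref{eq-spacing}. Hence each of them has at most
$24q_j/R_i$ others within distance~$6/R_i$, and
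\[
  C(i,j)\ll|\cP_i|\,\frac{q_j}{R_i}\ll\frac{q_j}{K}\ll\frac{R_j}{K^2}.
\]

\subsection{The prime rotation case}

Here $R_k=q_k$. We sort the pairs according to $h=|p-p'|$. The smaller
prime is at most~$q_i$, so Proposition~\ref{pr-primes}\,(2)
and~\eqref{eq-sizes} give
\[
  C(i,j)\ll\frac{q_i}{K^2}
  \sum_{\substack{1\leq h\leq q_j\\ \|h\beta\|\leq 6/q_i}}
  \ \sum_{d\mid h}\frac1d
  =\frac{q_i}{K^2}\sum_{d\leq q_j}\frac{N_d}{d},
\]
where $N_d$ is the number of multiples of~$d$ among these values
of~$h$. We apply Lemma~\ref{lm-bohr} at the middle index
$r=\lfloor(i+j)/2\rfloor$. In view of~\eqref{eq-growth}, this yields
\[
  N_d\ll\frac{q_j}{q_i}
  \Bigl(\frac1d+\frac{q_i}{q_r}+\frac{q_r}{q_j}\Bigr)
  \ll\frac{q_j}{q_i}\Bigl(\frac1d+2^{-(j-i)/4}\Bigr).
\]
As $\sum_d d^{-2}\ll 1$ and $\sum_{d\leq q_j}d^{-1}\ll K$, the
bound~\eqref{eq-pairs} follows.

\subsection{Proof of Theorem~\ref{th-main}}

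Let $K$ run through the large integers with $\log q_K\leq LK$, and let
$f_K$ be the average of the functions~$g_k$ for $K/2<k\leq K$.
By~\eqref{eq-first}, we have $\int\phi f_K\to\int\phi$ for every
continuous~$\phi$. By~\eqref{eq-second},
\[
  \int f_K^2\ll\frac{1}{K^2}\sum_{K/2<i\leq j\leq K}
  \bigl(1+K\,2^{-(j-i)/4}\bigr)\ll 1.
\]
Lemma~\ref{lm-weak} now shows that, for almost all~$x$, there are
arbitrarily large~$k$ with $g_k(x)\neq 0$. Each such~$k$ provides a
prime $p>R_k/2$ with $\|x-x_p\|\leq c/R_k\leq c/p$. Thus
$\liminf_p p\|x-x_p\|\leq c$ almost everywhere, and it remains to take
$c=\frac12,\frac13,\ldots$ \qed

\subsection{Proof of Theorem~\ref{th-hk}}\label{ssec-hk}

Let $(j,T)$ be one of the pairs in Definition~\ref{def-iba}. Since
$q_{k+1}\leq(t_{k+1}+1)q_k$, we have
\[
  \log q_{j+T}\leq\log q_j+T\log(B+1)
  \leq\bigl(\delta^{-1}+\log(B+1)\bigr)(j+T),
\]
so $\beta$ satisfies~\eqref{eq-hyp}. Modulo~$1$, the fractions $a_p/p$
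and $b_p/p$ are equal to $\lfloor pm_p\beta\rfloor/p$, with $m_p=n_p$
and $m_p=p$ respectively. They are therefore admissible choices
of~$x_p$ in Theorem~\ref{th-main}. Finally, for $0<x<1$ and
$0\leq y\leq 1$, we have $|x-y|=\|x-y\|$ as soon as
$\|x-y\|<\min(x,1-x)$. Hence almost every $x\in[0,1]$ belongs to both
$\cA(\ba)$ and $\cA(\bb)$. \qed

\end{document}
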